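\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Integrality of non-commutative $p$-adic $L$-functions]{Sylow subgroups and the integrality of non-commutative $p$-adic $L$-functions}
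\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd, let $\Lambda\cong\Z_p[[T]]$, and let $G$ be the Galois group of a finite extension of totally real fields. Assuming the main conjecture and the existence of a free resolution, Nichifor and Palvannan represented the non-primitive $p$-adic $L$-function by an element of a maximal order. They asked whether an element of $\Lambda[G]$ would do. We remove both hypotheses from their theorem. When the Sylow $p$-subgroups of $G$ are cyclic, we find a representative in the group ring after an unramified extension of coefficients. No extension is needed if $p^2\nmid|G|$ or if the $p$-adic Schur indices of $G$ are trivial. Conversely, every non-cyclic $p$-group is the Sylow subgroup in a counterexample that survives all finite extensions of coefficients. For a $p$-group $G$, the answer is always affirmative if and only if $G$ is abelian.
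\end{abstract}

\maketitle

\section{Introduction}

The $p$-adic $L$-function of an abelian extension is, away from the trivial character, an element of an Iwasawa algebra. Its non-commutative counterpart is a class in a $K_1$-group, and one would like to know when this class comes from a single element of the Iwasawa algebra. We determine the Sylow $p$-subgroups for which this always happens.

Fix an odd prime $p$. We work in the setting of Nichifor and Palvannan \cite{NP}. Thus $L/K$ is a finite Galois extension of totally real fields with group $G$, and $\chi:\Gal(\overline\Q/K)\to\F_p^\times\subset\Z_p^\times$ is a non-trivial character that is totally even or totally odd. It cuts out a field $K_\chi$ with group $\Delta$, and $L_\chi=LK_\chi$. A subscript $\infty$ indicates the cyclotomic $\Z_p$-extension. We put $\Gamma=\Gal(K_\infty/K)$ and assume that
\[
\Gal(L_{\chi,\infty}/K)=G\times\Delta\times\Gamma .
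\]
Let $\Sigma$ be a finite set of places of $K$ containing those above $p\infty$, those ramified in $L_\chi$, and at least one finite prime not above $p$. Let $\Sigma_0$ consist of the finite primes in $\Sigma$ not above $p$. We write $G_\Sigma$ for the Galois group of the maximal extension of $K$ unramified outside $\Sigma$.

Let $\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$, with fraction field $Q_\Lambda$. The letter $O$ denotes the ring of integers of a finite extension of $\Q_p$, and $\Lambda_O=O[[T]]$. For a square matrix $A$ over $\Lambda_O[G]$, the reduced norm $\Nrd(A)$ is the family $(\det\rho(A))_\rho$, where $\rho$ runs over the irreducible $\overline\Q_p$-representations of $G$.

Let $L_{p,\psi}$ be the primitive $p$-adic $L$-function of a totally even Artin representation $\psi$. Write the cyclotomic character as $\omega\langle\cdot\rangle$, with $\omega$ the Teichm\"uller character, and let $\iota$ be the involution $\gamma\mapsto\langle\gamma\rangle\gamma^{-1}$ of $\Lambda$. The non-primitive $p$-adic Artin $L$-functions form a central element $\Phi=(\Phi_\rho)_\rho$ of $Q_\Lambda[G]^\times$, where
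\begin{equation}\label{Phi}
\Phi_\rho=\begin{cases}
L_{p,\chi\rho}\prod_{\nu\in\Sigma_0}\det\big(1-N\nu^{-1}\gamma_\nu\Fr_\nu\mid(\chi\rho)^{I_\nu}\big),&\chi\text{ even},\\[3pt]
\iota(L_{p,\omega(\chi\rho)^\vee})\prod_{\nu\in\Sigma_0}\det\big(1-N\nu\,\gamma_\nu^{-1}\Fr_\nu^{-1}\mid(\chi\rho)^{I_\nu}\big),&\chi\text{ odd}.
\end{cases}
\end{equation}
Here $\Fr_\nu$ is an arithmetic Frobenius and $\gamma_\nu$ is its image in $\Gamma$. When $\chi$ is even, $X$ denotes the non-primitive Iwasawa module. It is the $\chi$-part of the Galois group of the maximal abelian pro-$p$ extension of $L_{\chi,\infty}$ unramified outside $\Sigma$.

\begin{remark}
For odd $\chi$, the Euler factors in \eqref{Phi} are the usual smoothing factors (compare \cite[\S2.2]{JN2}). They differ from those of \cite{NP} by the units $\det(-N\nu^{-1}\gamma_\nu\Fr_\nu\mid(\chi\rho)^{I_\nu})$. This does not affect statements about maximal orders. Over $\Lambda[G]$ it can matter only if $p$ divides the ramification index of some $\nu\in\Sigma_0$. In that case \eqref{Phi} is the normalization supplied by the main conjecture; see Proposition \ref{matrix}.
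\end{remark}

\subsection{Integrality for cyclic Sylow subgroups}

The non-primitive $p$-adic $L$-function of \cite{NP} is the class $\xi\in K_1(Q_\Lambda[G])$ characterized by $\Nrd(\xi)=\Phi$. Nichifor and Palvannan \cite[\S1.1]{NP} ask whether $\xi$ is the class of an element of $\Lambda[G]$. We phrase this in terms of $\Phi$, so that it makes sense unconditionally.

\begin{question}\label{Q}
Is $\Phi$ the reduced norm of an element of $\Lambda[G]$?
\end{question}

Their Theorem 1 gives an element of a maximal order $M_{\Lambda[G]}\supset\Lambda[G]$. It assumes the non-commutative main conjecture and a free resolution of length one for the Iwasawa module. Forr\'as treated smoothed $L$-functions of arbitrary one-dimensional extensions. Assuming the main conjecture, he obtained representatives in maximal orders \cite{Fo1} and in graduated orders \cite{Fo2}. He also deduced from work of Johnston and Nickel that the Iwasawa algebra itself suffices when the commutator subgroup has order prime to $p$ \cite{Fo1}.

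The following theorem assumes no conjecture, no free resolution and no vanishing of $\mu$-invariants.

\begin{Theorem}\label{positive}
Let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item[(a)] For every $G$, we have $\Phi\in\Nrd(M_{\Lambda[G]})$.
\item[(b)] If $P$ is cyclic, then $\Phi\in\Nrd(\Lambda_O[G])$, where $O=\Z_p[\mu_m]$ and $m=[G:P]$.
\item[(c)] Suppose that $|P|\le p$, or that $P$ is cyclic and $\Q_p[G]$ is a product of matrix rings over fields. Then $\Phi\in\Nrd(\Lambda[G])$.
\end{enumerate}
\end{Theorem}

\subsection{The converse}

No non-cyclic group can be admitted in part (b).

\begin{Theorem}\label{negative}
There are a cyclic extension $K/\Q$ of degree $p$ and a non-trivial totally even character $\chi$ of $K$ with the following property. Let $P$ be any non-cyclic finite $p$-group. Put $G=P$ if $P$ is non-abelian, and $G=P\rtimes\{\pm1\}$, with $-1$ acting by inversion, if $P$ is abelian. Then there are $L/K$ with group $G$ and a set $\Sigma$ such that
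\[
\Phi\notin\Nrd(\Lambda_O[G])\qquad\text{for every }O.
\]
In these examples the main conjecture holds and $X$ has a free resolution of length one.
\end{Theorem}

\begin{Corollary}\label{class}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item[(a)] The group $P$ is cyclic if and only if, for all $(L/K,\chi,\Sigma)$ such that $G$ has Sylow $p$-subgroup $P$, we have $\Phi\in\Nrd(\Lambda_O[G])$ for some $O$.
\item[(b)] The group $P$ is abelian if and only if Question \ref{Q} has an affirmative answer for all $(L/K,\chi,\Sigma)$ with $G\cong P$.
\end{enumerate}
\end{Corollary}

\begin{remark}
We do not decide whether $O=\Z_p$ suffices when $P$ is cyclic of order at least $p^2$ and some Schur index is non-trivial. Example \ref{schur} shows that the corresponding statement for arbitrary matrices can fail. Nor do we classify the individual groups with a given non-cyclic Sylow subgroup.
\end{remark}

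Section \ref{alg} contains the algebra. The positive results there rest on the theory of Brauer trees, and were suggested by the treatment of $\Z_p[D_{2p}]$ in \cite[\S2]{NP}. Theorem \ref{positive} is deduced in Section \ref{mc}.

Section \ref{real} proves Theorem \ref{negative} by prescribing a presentation matrix of $X$ modulo $p$. Other realization problems for Iwasawa modules and class groups were studied by Ozaki \cite{Oz} and by Greither and Kataoka \cite{GK}. Our construction uses the Scholz--Reichardt method \cite[Chapter 2]{Se}, auxiliary primes in the spirit of Ramakrishna \cite{Ra}, and Alon's Combinatorial Nullstellensatz \cite{Al}.

\section{Dieudonn\'e determinants over group rings}\label{alg}

A matrix and its Dieudonn\'e determinant have the same reduced norm, and we work with reduced norms throughout. We say that a $\Z_p$-order $B$ has \emph{property} (D) if every square matrix over $B[[T]]$ that becomes invertible over $Q_\Lambda\otimes B$ has the same reduced norm as some element of $B[[T]]$.

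\subsection{Blocks with cyclic defect groups}

\begin{proposition}\label{cyclic}
Suppose that $G$ has a cyclic Sylow $p$-subgroup $P$.
\begin{enumerate}
\item[(i)] Let $O/\Z_p$ be unramified, and let $B$ be a block of $O[G]$ whose simple modules are absolutely simple. Then $B$ has property {\rm(D)}.
\item[(ii)] If $\Q_p[G]$ is a product of matrix rings over fields, then $\Z_p[G]$ has property {\rm(D)}.
\item[(iii)] If $|P|\le p$, then $\Z_p[G]$ has property {\rm(D)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace a block $B$ by its basic order $B_0=eBe$. Indeed, $B^n$ is a summand of some $(Be)^N$, and extending an endomorphism by the identity preserves its reduced norm. In the other direction, $f\in B_0[[T]]$ gives $f+1-e\in B[[T]]$. There is nothing to prove when $B_0$ is commutative.

\smallskip\noindent\underline{Step 1: The Brauer tree.}
Let $B$ be as in (i). We recall the following from \cite{Da} and \cite[Chapter VII]{Fe}. The simple modules are the edges of a tree. Each vertex is an irreducible character, except that one vertex may be a family of exceptional characters. A decomposition number is $1$ if the edge meets the vertex, and $0$ otherwise. The quiver of $B/pB$ has an oriented cycle through the edges at each vertex of valency at least $2$. Its only other arrow is a loop, present when the exceptional vertex is a leaf.

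Let $e_i\in B_0$ be the primitive idempotent of the edge $i$. The decomposition numbers show that $e_iB_0e_i$ is commutative. We may therefore assume that there are at least two edges. A vertex $v$ is then determined by its edges, so its central idempotent $\epsilon_v$ lies in $B_0[1/p]$.

For $i\ne j$, the group $e_iB_0e_j$ is killed by $\epsilon_v$ unless $v$ is the common vertex of $i$ and $j$. Lift the arrows to these groups. If there is a loop at $i$, let $w$ be the non-exceptional end of $i$. Since $\epsilon_we_iB_0e_i=O$, we can lift the loop to an element killed by $\epsilon_w$. Thus $B_0$ is generated over $O$ by the $e_i$ and the lifted arrows, and each lifted arrow is supported at a single vertex.

\smallskip\noindent\underline{Step 2: Proof of (i).}
Let $A$ be a matrix over $B_0[[T]]$. Put $a_i=\det(e_iAe_i)\in e_iB_0e_i[[T]]$.

Consider a vertex $v$ of valency $s\ge2$, and number its edges $1,\dots,s$ cyclically. The path algebra over $\Lambda_O$ of the cycle at $v$ is the ring $\mathcal P$ of matrices in $M_s(\Lambda_O[y])$ that are upper triangular modulo $y$. Its arrows are $E_{12},\dots,E_{s-1,s},yE_{s1}$. By Step 1, it surjects onto $\epsilon_vB_0[[T]]$. Each irreducible representation at $v$ has dimension $s$, and so is obtained by specializing $y$.

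Lift $\epsilon_vA$ to a matrix $\tilde A$ over $\mathcal P$. Then $\tilde a_i=\det(E_{ii}\tilde AE_{ii})\in\Lambda_O[y]$ lifts $\epsilon_va_i$. Since $\tilde A$ is block triangular modulo $y$, we have $\det\tilde A=\tilde a_1\cdots\tilde a_s+c$ with $c\in y\Lambda_O[y]$. This is also the determinant of
\begin{equation}\label{companion}
\begin{pmatrix}\tilde a_1&-1&&\\&\tilde a_2&\ddots&\\&&\ddots&-1\\c&&&\tilde a_s\end{pmatrix}.
\end{equation}
The off-diagonal part of \eqref{companion} is a combination of paths of positive length. It therefore defines an element $n_v\in B_0[[T]]$ supported at $v$. Put $f=\sum_ia_i+\sum_vn_v$. Then $f$ and $A$ have the same determinant at every vertex of valency at least $2$. At a leaf with edge $i$, both determinants are the image of $a_i$.

\smallskip\noindent\underline{Step 3: Proof of (ii).}
Let $B$ be a block of $\Z_p[G]$. Let $O$ be the maximal unramified subring of its centre, with fraction field $F$. Then $B$ is isomorphic to a block of $O[G]$ that remains a block over all extensions of $O$. We may assume that its Brauer tree over $\overline F$ has at least two edges. By (i), it suffices to show that $\mathcal D=\Gal(\overline F/F)$ fixes every edge.

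The group $\mathcal D$ fixes the exceptional vertex if there is one. If there is none, then no element of $\mathcal D$ reverses an edge. For otherwise the two ends would have equal degrees with sum divisible by $|P|$, and would be of defect zero. So $\mathcal D$ fixes a vertex in either case.

Let $\theta$ be a character at a fixed vertex. We claim that $F(\theta)/F$ is totally ramified. This is clear if $\theta$ is not exceptional. Dade's character formula \cite{Da} parametrizes the exceptional characters, compatibly with the inertia subgroup of $\mathcal D$, by orbits of non-trivial characters of the defect group. Hence the inertia orbits have the distinct sizes $p^{l-1}(p-1)/e_B$, for $l=1,2,\dots$, where $e_B$ is the number of edges. Each inertia orbit is therefore $\mathcal D$-stable, which proves the claim.

By Benard's theorem \cite{Be}, the Schur index of $\theta$ over $\Q_p$ equals $[\Q_p(\theta,\varphi):\Q_p(\theta)]$ for any irreducible Brauer constituent $\varphi$. This index is $1$, and $F(\varphi)/F$ is unramified, so $F(\varphi)=F$. Thus $\mathcal D$ fixes all edges at a fixed vertex, and hence their other ends. The tree is connected, so (ii) follows.

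\smallskip\noindent\underline{Step 4: Blocks of defect one.}
Let $|P|=p$, and let $B_0$ be the basic order of a block of $\Z_p[G]$, assumed non-commutative. We need the classical fact (see \cite[Chapter VIII]{Pl}) that the radical $J$ of $B_0$ is also the radical of a hereditary order $H\supset B_0$, with $H/J$ commutative. Here is a proof.

By unramified Galois descent we may work in the situation of Step 1, where we take $H=\prod_v\epsilon_vB_0$. We have $p\epsilon_v\in J$, since $p^2\nmid|G|$. As $J$ is generated by $p$ and the arrows, it follows that $\epsilon_vJ\subset J$. So $J$ is the radical of $H$.

It remains to show that each $\epsilon_vJe_i$ is $H$-projective. This is clear at a non-exceptional leaf, where $\epsilon_vB_0=O$. At other vertices, $\epsilon_vJe_i$ is generated by $p\epsilon_ve_i$ and one arrow $\alpha\in e_jB_0e_i$. The image of $p\epsilon_ve_i$ in $B_0e_i/p$ is killed by $J$. It therefore lies in the socle, which is simple, and so in the image of $B_0\alpha$. Write $p\epsilon_ve_i=b\alpha+pb'$. Then $b'\in B_0e_i$ is supported at $v$, so $b'\in\epsilon_vJe_i$. Nakayama's lemma gives $\epsilon_vJe_i=B_0\alpha$. This is a quotient of $\epsilon_vB_0e_j$ of the same rank, hence is $H$-projective.

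\smallskip\noindent\underline{Step 5: Proof of (iii).}
Let $\bar a\in(B_0/J)[[T]]$ be the determinant of $A$ modulo $J$. Any lift of $\bar a$ to $H[[T]]$ lies in $B_0[[T]]$. So it suffices to find such a lift with reduced norm $\Nrd(A)$, one factor of $H$ at a time.

Each factor is the ring of matrices in some $M_s(O_D)$ that are upper triangular modulo $\pi_D$, where $D$ is a division algebra \cite[\S39]{Re}. Let $k_D/k$ be the residue extension of $D$ over its centre. Let $\bar a_1,\dots,\bar a_s\in k_D[[T]]$ be the components of $\bar a$. By \cite[Proposition 2.13]{NP}, the order $O_D$ has property (D). Choose $g\in O_D[[T]]$ with $\Nrd(g)=\Nrd(A)$.

The reduction of the reduced norm of a matrix over $O_D[[T]]$ is the $k_D/k$-norm of the determinant of its reduction. This follows from the standard splitting of $D$ \cite[\S14]{Re}. Thus $\bar g$ and $\prod\bar a_i$ have the same norm. Either both vanish, or they differ by a unit of norm $1$. By Hilbert's Theorem 90, such a unit lifts to a unit of norm $1$ with coefficients in an unramified maximal subfield of $D$. So we may assume that $\bar g=\prod\bar a_i$.

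Choose lifts $\tilde a_i\in O_D[[T]]$ and put $c=g-\tilde a_s\cdots\tilde a_1\in\pi_DO_D[[T]]$. The matrix \eqref{companion} has Dieudonn\'e determinant $g$ and is the required lift. If $s=1$, take $g$ itself.
\end{proof}

\begin{example}\label{schur}
Let $p\equiv3\pmod4$ and $G=\langle v\rangle\rtimes\langle j\rangle$, where $v$ has order $p^n\ge p^3$, and $j$ has order $4$ and inverts $v$. Then $\Z_p[G]$ does not have property (D). To see this, work in the block $j^2=-1$ and put
\[
x=v-v^{-1},\qquad w=T+pj,\qquad A=\begin{pmatrix}Tw&x\\x&w\end{pmatrix}.
\]
Suppose that $f=\sum a_lx^l$, with $a_l\in\Lambda[j]$, has the same reduced norm as $A$. We compute modulo $(p^3,x^3)$, where $\Z_p[\langle v\rangle]$ becomes $(\Z/p^3)[x]/(x^3)$. The linear characters give $a_0=Tw^2$. In the two-dimensional representation over $\Lambda[\sqrt{-1}][\langle v\rangle]$, the determinant of $A$ is $(Tw\bar w-x^2)^2$. Comparing coefficients of $x^2$ gives
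\[
a_1\bar a_1\equiv T(2w\bar w+\bar a_2w^2+a_2\bar w^2)\pmod{p^3}.
\]
The left side has even order in the regular local ring $\Lambda[j]$. The right side has order exactly $3$, even after adding a multiple of $p^3$. This is a contradiction.
\end{example}

\subsection{Two obstructions}

Let $\Omega=\F_p[[T]]$ and $t=T^{p-1}$. Let $V$ be the Frattini quotient of a finite $p$-group $P$. Augmentation ideals are denoted by $I_P$ and $I_V$. We write $\varpi$ for a uniformizer of $O$ and $k$ for its residue field.

\begin{proposition}\label{obs1}
Suppose that $P$ is non-abelian. There are $x,y\in V$ with the following property. If $A\in M_2(\Lambda[P])$ has image
\begin{equation}\label{A1}
\begin{pmatrix}x-1-t&N_y\\y-1&x-1+t\end{pmatrix},\qquad N_y=1+y+\dots+y^{p-1},
\end{equation}
in $M_2(\Omega[V])$, then $\Nrd(A)\notin\Nrd(\Lambda_O[P])$ for every $O$.
\end{proposition}

\begin{proof}
Let $\bar P$ be a non-abelian quotient of $P$ of least order. Its commutator subgroup has order $p$, its centre $Z$ is cyclic, and $\bar V=\bar P/Z$ is a quotient of $V$. Choose $x,y$ whose images have non-trivial commutator. Let $\rho$ be a faithful irreducible representation of $\bar P$. It has degree $p^m>1$, and its character vanishes off $Z$. We enlarge $O$ so that $\rho$ is defined over it, and put $\pi=\zeta_p-1$.

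The ring $\mathcal A=\rho(\Lambda_O[P])$ is free over $\Lambda_O$ on representatives of $\bar V$. It is commutative modulo $\pi$, and $\mathcal A/\varpi=k[[T]][\bar V]$. Bars will denote reduction modulo $\varpi$. The reduction of $(ac-ca)/\pi$ is a bilinear function $\{\bar a,\bar c\}$, and $\{x,y\}=\lambda xy$ with $\lambda\in\F_p^\times$. Write $\co$ for the coefficient of the identity, so that the trace is $p^m\co$. Write $\aug$ for the augmentation. Let $\hat{\mathcal A}$ be the $\varpi$-adic completion of $\mathcal A[1/T]$.

For $u\in\hat{\mathcal A}$ we have
\[
\det(1+\pi u)=\exp\Big(\sum_{l\ge1}(-1)^{l-1}\frac{p^m\pi^l}{l}\co(u^l)\Big),
\]
and all terms of the sum are divisible by $p^m\pi$. The number $\pi^{l-1}/l$ reduces to $1$ for $l=1$, to $-1$ for $l=p$, and to $0$ otherwise. Since $\bar u^p=\aug(\bar u)^p$, we obtain
\begin{equation}\label{AS}
\det(1+\pi u)=1\quad\Longrightarrow\quad\co(\bar u)=\aug(\bar u)^p .
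\end{equation}

Write $\rho(A)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and suppose that $\Nrd(f)=\Nrd(A)$. The linear characters show that $f$ maps to the determinant of $A$ in $\Lambda_O[P^{\rm ab}]$. In $\mathcal A$ we therefore have $f=ad-cb+\pi g$ for some $g\in\mathcal A$. In particular $\bar f=\bar a\bar d=(x-1)^2-t^2$. Both $a$ and $f$ are units of $\hat{\mathcal A}$, and
\[
\det\rho(A)=\det(ad-aca^{-1}b)=\det\big(f-\pi g-(ac-ca)a^{-1}b\big).
\]
So \eqref{AS} applies with $-\bar u=(\bar g+\lambda xN_y\bar a^{-1})/\bar f$. Multiplying its conclusion by the scalar $-\bar f^p$ gives
\begin{equation}\label{three}
\co(\bar g\bar f^{p-1})+\lambda\co(xN_y\bar a^{p-2}\bar d^{p-1})=\aug(\bar g)^p .
\end{equation}

The first term is divisible by $t^{p-1}$, because $(x-1)^p=0$. The second is $\lambda$ times the coefficient of $x^{p-1}$ in the polynomial $(x-1-t)^{p-2}(x-1+t)^{p-1}$. In characteristic $p$, this coefficient is invariant under translation of $x$ for polynomials of degree at most $2p-2$. Translating by $1-t$ shows that it equals $(-2t)^{p-2}$. Hence the left side of \eqref{three} has $T$-adic valuation $(p-1)(p-2)$. This is prime to $p$, a contradiction.
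\end{proof}

Now let $P$ be abelian, and let $v_1,\dots,v_r$ be a basis of $V$, with $r\ge2$. Let $G=P\rtimes\{1,j\}$, where $j$ acts by inversion. Put $e_\pm=(1\pm j)/2$, $x=v_1-v_1^{-1}$ and $y=v_2-v_2^{-1}$.

\begin{proposition}\label{obs2}
If $A\in M_2(\Lambda[G])$ is congruent modulo $(p,I_P^2)$ to
\begin{equation}\label{A2}
\begin{pmatrix}te_++t^pe_-+x&ye_+\\-Tye_-&te_++e_-\end{pmatrix},
\end{equation}
then $\Nrd(A)\notin\Nrd(\Lambda_O[G])$ for every $O$.
\end{proposition}

\begin{proof}
Passing to a quotient, we may assume that $P=V$ and $r=2$. Write $s=s^++s^-$ for the decomposition of $s\in\Lambda_O[V]$ under inversion. Consider the representation
\[
s\mapsto\begin{pmatrix}s^+&s^-\\s^-&s^+\end{pmatrix},\qquad j\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Its determinant lies in $\Lambda_O[V]$. It is determined by the reduced norm, as one sees by applying the characters of $V$. We reduce it modulo $\varpi$, to $k[[T]][x,y]/(x^p,y^p)$, and grade this ring by degree in $x,y$.

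After reordering the basis, the image of $A$ is
\[
\begin{pmatrix}t&0&x&0\\0&t&-Ty&0\\x&y&t^p&0\\0&0&0&1\end{pmatrix}+(\text{terms of degree}\ge2).
\]
All cofactors of $\diag(t,t,t^p,1)$ are divisible by $t^2$. So the quadratic part of the determinant is congruent to $-t(x^2-Ty^2)$ modulo $t^2$.

Suppose that $\Nrd(f)=\Nrd(A)$, and let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the image of $f$. The two linear characters show that $a$ and $d$ have constant terms $t^2$ and $t^p$. The elements $b$ and $c$ are odd. Their linear parts therefore satisfy
\[
b_1c_1=t(x^2-Ty^2+tq)
\]
for some quadratic form $q$ over $k[[T]]$. The discriminant of the left side is a square. Since $T^2\mid t$, the discriminant of the right side has odd valuation. This is a contradiction.
\end{proof}

\section{The main conjecture and Proof of Theorem \ref{positive}}\label{mc}

Put $R=\Lambda[G]$. Let $C$ be a perfect complex of $R$-modules with $\Lambda$-torsion homology. A \emph{characteristic element} of $C$ is the reduced norm of a class in $K_1(Q_\Lambda[G])$ whose boundary is the class of $C$. We choose the sign so that $\Nrd(A)$ is a characteristic element of $R^n\xrightarrow{A}R^n$, placed in homological degrees $2$ and $1$. Characteristic elements are multiplicative in exact triangles. Since $R$ is semi-local, they are unique up to $\Nrd(R^\times)$. The same terminology applies to other one-dimensional Iwasawa algebras.

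Let $\mathcal G=\Gal(L_\chi(\mu_{p^\infty})^+/K)$. The main conjecture asserts that the $\Sigma$-truncated $p$-adic Artin $L$-functions form a characteristic element of $\Z_p[[\mathcal G]]\otimes^{\mathbf L}_{\Z_p[[G_\Sigma]]}\Z_p$. We have no need of the accompanying uniqueness statement. We use three known results.
\begin{enumerate}
\item[(MC1)] The assertion always holds up to a unit of the maximal order of the centre (\cite[Theorem 16]{RW1}; see also \cite[Theorem 4.9]{JN1}).
\item[(MC2)] It holds if $\mathcal G$ has an abelian Sylow $p$-subgroup \cite[Corollary 1.2]{JN2}.
\item[(MC3)] It holds if the cyclotomic $\mu$-invariant of $L_\chi(\mu_p)$ vanishes \cite{RW2,Ka}. This is so when $L_\chi(\mu_p)$ is a Galois $p$-extension of an abelian number field \cite{FW,Iw}.
\end{enumerate}

\begin{proposition}\label{matrix}
We have $\Phi=u\Nrd(A)$ for a square matrix $A$ over $R$ and a central unit $u$ of $M_{\Lambda[G]}$. If the main conjecture holds, we may take $u=1$. If $\chi$ is even, $A$ gives a free resolution of $X$ of length one.
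\end{proposition}

\begin{proof}
For $g\in\mathcal G$, let $\bar g\in G$ and $\gamma_g\in\Gamma$ be its images. Define $\kappa:\mathcal G\to R^\times$ by $\kappa(g)=\chi(g)\gamma_g\bar g$ if $\chi$ is even, and by $\kappa(g)=\omega\chi^{-1}(g)\iota(\gamma_g)\bar g$ if $\chi$ is odd. Using $\kappa$, form $C=R\otimes^{\mathbf L}_{\Z_p[[G_\Sigma]]}\Z_p$. We argue under the main conjecture. Without it, (MC1) gives the same conclusions up to the unit $u$.

If $\chi$ is even, put $D=C$. Base change along $\kappa$ shows that $\Phi$ is a characteristic element of $D$. Moreover $H_1(D)=X$.

Suppose that $\chi$ is odd. Base change now gives a characteristic element of $C$ with components
\[
\iota(L_{p,\omega\chi^{-1}\rho})\prod_{\nu\in\Sigma_0}\det\big(1-N\nu^{-1}\Fr_\nu\mid(\rho\kappa)^{I_\nu}\big).
\]
For $\nu\in\Sigma_0$, let $C_\nu$ be the analogous complex for the absolute Galois group of $K_\nu$. Let $e\in R$ be the idempotent attached to the prime-to-$p$ part of inertia. Let $\sigma$ and $\tau$ be the images under $\kappa$ of a Frobenius and of a generator of the pro-$p$ quotient of inertia. Put $\delta=(\tau^{1/N\nu}-1)/(\tau-1)$, read as a power series in $\tau-1$. Then $C_\nu$ is the cone of the endomorphism $(1-\sigma\delta,1-\sigma)$ of $Re\xrightarrow{\tau-1}Re$.

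In each $\rho$, the map $\tau-1$ intertwines these two endomorphisms. It is invertible on the complement of the inertia invariants, and $\delta=N\nu^{-1}$ on the invariants. So $C_\nu$ has a characteristic element with components
\[
\det\big(1-N\nu^{-1}\Fr_\nu\mid(\rho\kappa)^{I_\nu}\big)\big/\det\big(1-\Fr_\nu\mid(\rho\kappa)^{I_\nu}\big).
\]
Let $D$ be the cone of $\bigoplus_{\nu\in\Sigma_0}C_\nu\to C$. By \eqref{Phi}, it has the characteristic element $(\Phi_{\rho^\vee})_\rho$.

For either parity and any simple $R$-module $S$, the cohomology of $\mathbf R\Hom_R(D,S)$ lies in degrees $1$ and $2$. For even $\chi$, this holds because $H^0(G_\Sigma,S)=0$ and $\mathrm{cd}_pG_\Sigma\le2$. For odd $\chi$, consider the maps $H^i(G_\Sigma,S)\to\bigoplus_{\Sigma_0}H^i(K_\nu,S)$. The map for $i=0$ is injective because $\Sigma_0\ne\emptyset$. The map for $i=2$ is surjective by Poitou--Tate duality, because $\Sigma_0$ omits the primes above $p$.

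Thus $D$ is represented by two projective modules, in degrees $2$ and $1$. They have the same character and so are isomorphic. Adding a complement makes them free. This yields a square matrix $A$, which we adjust by a unit of $R$. For odd $\chi$, we finally transpose $A$ and apply $g\mapsto g^{-1}$ on $G$, which interchanges $\rho$ and $\rho^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The order $M_{\Lambda[G]}$ is a product of rings $M_n(O_D[[T]])$. By \cite[Proposition 2.13]{NP}, we have $\Nrd(A)\in\Nrd(M_{\Lambda[G]})$. Let $F$ be the centre of $D$ and $F'$ an unramified maximal subfield. The norm $O_{F'}[[T]]^\times\to O_F[[T]]^\times$ is surjective, since norm and trace are surjective on the residue fields. So $u$ is also a reduced norm from $M_{\Lambda[G]}$, which proves (a).

If $P$ is cyclic, then (MC2) applies and $\Phi=\Nrd(A)$. The residue field of $\Z_p[\mu_m]$ is a splitting field for $G$. Parts (b) and (c) now follow from Proposition \ref{cyclic}.
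\end{proof}

\section{Prescribed presentations and Proof of Theorem \ref{negative}}\label{real}

\subsection{Setup of Theorem \ref{negative}}

All characters $\chi$ in this section are even. A finite $\Lambda[G]$-module $M$ is viewed as a Galois module through $\kappa$. Since $\Delta$ acts by a non-trivial character, inflation--restriction gives
\begin{equation}\label{rep}
H^1(G_\Sigma,M)=\Hom_{\Lambda[G]}(X,M).
\end{equation}
In particular, passing to a Galois subextension of $L/K$ replaces $X$ by its coinvariants. For $\Sigma\subset\Sigma'$ we also have the exact sequence
\begin{equation}\label{loc}
0\to H^1(G_\Sigma,M)\to H^1(G_{\Sigma'},M)\to\bigoplus_{w\in\Sigma'\setminus\Sigma}M(-1)^{\Fr_w}\to H^2(G_\Sigma,M).
\end{equation}

\begin{lemma}\label{lift}
Let $\mathfrak a$ be an ideal contained in the radical of $\Lambda[G]$. Any square matrix over $\Lambda[G]/\mathfrak a$ that presents $X/\mathfrak aX$ lifts to a matrix presenting $X$.
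\end{lemma}

\begin{proof}
By Proposition \ref{matrix}, $X$ has a square presentation. Add identity blocks so that the two matrices have the same size. Over a semiperfect ring, square matrices of equal size with isomorphic cokernels are equivalent, by the uniqueness of minimal presentations and the Krull--Schmidt theorem. Invertible matrices lift, so the enlarged matrix lifts to a presentation of $X$. The added block lifts to an invertible block, which we eliminate by row and column operations.
\end{proof}

Put $d=p$ if $p\equiv1\pmod4$, $d=3p$ if $3<p\equiv3\pmod4$, and $d=21$ if $p=3$. Let
\[
k_+=\Q(\sqrt{-d}),\qquad k_-=\Q(\sqrt{-2d}),
\]
with quadratic characters $\psi_\pm$. Both fields are ramified exactly at the primes dividing $2d$. Their compositum contains $\sqrt2$ and is linearly disjoint from $\Q(\mu_{p^\infty})$.

Their class numbers are prime to $p$. For $p=3$ both equal $4$. For $p>3$ they are even by genus theory, and Dirichlet's formula bounds them by $\varphi(8d)/4<2p$.

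Put $\chi_\pm=\omega\psi_\pm$. The character in Theorem \ref{negative} will be the restriction of $\chi_+$. Call a finite prime $v$ of a number field \emph{neutral} if both $\psi_+$ and $\psi_-$ are non-trivial on its decomposition group. Suppose that the composition factors of $M$ are among the $\F_p(\chi_\pm)$. Then the local $H^2$ of $M$ vanishes at neutral primes, by local duality. By \eqref{loc}, adding neutral primes to $\Sigma$ does not change $H^1(G_\Sigma,M)$.

Let $S_0$ be the set of places of $\Q$ dividing $2d\infty$. Its finite primes are neutral. So $H^2(G_{S_0},\F_p(\chi_\pm))$ is dual to $\Sha^1(G_{S_0},\F_p(\psi_\pm))$, which embeds in $\Hom(\mathrm{Cl}(k_\pm),\F_p)=0$. Since $\chi_\pm$ is even and non-trivial, the Euler characteristic formula gives
\begin{equation}\label{vanish}
H^i(G_{S_0},\F_p(\chi_\pm))=0\qquad\text{for all }i.
\end{equation}

Next we describe the auxiliary primes. Let $k$ be $\Q$ or a cyclic field of degree $p$. Let $N_0$ be a CM field, Galois over $k$, that is a finite $p$-extension of $k(\sqrt2,\mu_p)$. Put $N=N_0k_+$, and let $z$ be the non-trivial element of $\Gal(N/N_0)$. Both $z$ and complex conjugation are central in $\Gal(N/k)$. Let $\mathcal W(N_0)$ be the set of primes of $k$ that are unramified in $N$ and have Frobenius $z$. These primes are neutral and split completely in $N_0$. Let $\varepsilon$ be either the trivial character or $\psi_+\psi_-$.

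\begin{lemma}\label{GW}
Let $S$ be a finite set of places of $k$ containing those above $p\infty$ and those ramified in $N$. Every element of $\bigoplus_{v\in S}H^1(k_v,\F_p(\varepsilon))$ comes from a global class unramified outside $S\cup\mathcal W(N_0)$.
\end{lemma}

\begin{proof}
By Poitou--Tate duality, it suffices to show that a class $\beta\in H^1(G_S,\mu_p(\varepsilon))$ is zero if it is locally trivial at all primes of $\mathcal W(N_0)\setminus S$. By Chebotarev's theorem, a cocycle for $\beta$ vanishes on all lifts of $z$, and hence on the subgroup fixing $N$. So $\beta$ comes from $H^1(\Gal(N/k),\mu_p(\varepsilon))$. This group is zero, because complex conjugation is central and acts by $-1$.
\end{proof}

\subsection{The base field}

\begin{proposition}\label{base}
There is a cyclic field $K$ of degree $p$, unramified at $p$, with the following property. Let $X_\pm$ be the Iwasawa module attached to $L=K$, the character $\chi_\pm$, and the places above $S_0$. Then
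\[
X_+/p\cong(\Omega/t)^2,\qquad X_-/p\cong\Omega/t^p .
\]
\end{proposition}

\begin{proof}
Choose primes $\ell_1,\ell_2$ with $v_p(\ell_i-1)=1$ that split in $k_+$ and are inert in $k_-$. Choose $\ell_3$ with $v_p(\ell_3-1)=2$ that splits in $k_-$ and is inert in $k_+$. Put $S_1=S_0\cup\{\ell_1,\ell_2,\ell_3\}$. We treat both signs together. Put $(n,q)=(2,1)$ for $\chi=\chi_+$ and $(n,q)=(1,p)$ for $\chi=\chi_-$. The letter $\ell$ runs over the $n$ chosen primes that split in the corresponding field.

By \eqref{rep}, \eqref{loc} and \eqref{vanish}, the Iwasawa module $X_\Q$ for $(\Q,\chi,S_1)$ is generated by inertia groups above the primes $\ell$, and
\[
X_\Q/p\cong\bigoplus_\ell\Omega/(\gamma_\ell-1)\cong(\Omega/T^q)^n .
\]
Fix Frobenius elements $\sigma_\ell$ and generators $\tau_\ell$ of tame inertia. Then $H^1(G_{S_1},\F_p(\chi))$ has a basis $(a_\ell)$ dual to $(\tau_\ell)$. Choose $c_\ell\in\F_p$ so that the matrix $(a_{\ell'}(\sigma_\ell))-\diag(c_\ell)$ is invertible. This is possible because its determinant is a non-zero polynomial of degree at most one in each $c_\ell$.

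Lemma \ref{GW} gives a homomorphism $\eta:\Gal(\overline\Q/\Q)\to\F_p$ that is locally trivial on $S_0$, satisfies $\eta(\tau_\ell)=1$ and $\eta(\sigma_\ell)=c_\ell$ at all three chosen primes, and is otherwise ramified only at neutral primes. Let $K$ be the field that it cuts out, and $C=\Gal(K/\Q)$.

The character $\chi$ is trivial on the decomposition group at $\ell$. The local cup product $\eta\cup a$ there vanishes only if $a(\sigma_\ell)=c_\ell a(\tau_\ell)$. By the choice of the $c_\ell$, cup product with $\eta$ is therefore injective on $H^1(G_{S_1},\F_p(\chi))$.

Let $X'$ be the Iwasawa module for $K/\Q$, the character $\chi$, and the union of $S_1$ with the ramified primes. Put $Y'=X'/p$ and write $\Omega[C]=\Omega[U]/U^p$. By Lemma \ref{lift}, $Y'$ is presented by an $n\times n$ matrix $T^q+UB$. Let $B_0$ be the reduction of $B$ modulo $(T,U)$. Then $\Hom(Y',\F_p[U]/U^2)$ has dimension $2n-\operatorname{rank}B_0$. By \eqref{rep} and the injectivity just proved, it has dimension $n$. So $B$ is invertible and $UY'=T^qY'$.

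Consequently $Y'$ has $n$ generators over $\Omega$ and is killed by $T^{pq}$. Its presentation shows that it has dimension $npq$. Hence $Y'\cong(\Omega/T^{pq})^n$.

Finally, $X_\pm$ is the quotient of $X'$ by the inertia groups above $\ell_1,\ell_2,\ell_3$. These primes are totally ramified in $K$. So the transfer $X_\Q\to X'$ sends a generator $\tau$ of inertia to the generator $\tau^p$ of inertia over $K$. The image of the transfer is $(\sum_{g\in C}g)X'$. We conclude that
\[
X_\pm/p=Y'/U^{p-1}Y'\cong(\Omega/T^{q(p-1)})^n .\qedhere
\]
\end{proof}

\subsection{Cup products}

Fix this field $K$ and put $\chi=\chi_+$. Let $F$ be the extension of $K$ cut out by $\varepsilon$, so that $F=K$ or $F=K(\sqrt2)$. Call a finite Galois extension $L/K$ \emph{good} if it satisfies the following conditions:
\begin{itemize}
\item $L$ is a $p$-extension of $F$;
\item $L/K$ is ramified only at neutral primes;
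\item the primes dividing $2d$ split completely in $L/F$.
\end{itemize}
A good field is totally real and satisfies the disjointness assumption of the introduction.

From now on, $\Sigma$ contains the places above $S_0$ and the ramified primes, and all its finite primes are neutral. The module $X(L)$ does not depend on the choice of such a $\Sigma$. Put $Y(L)=X(L)/p$. By \eqref{rep}, $X(F)$ is $X_+$ or $X_+\oplus X_-$. Proposition \ref{base} and Nakayama's lemma therefore show that $Y(L)$ is finite.

Fix a good $L$ and write $Y=Y(L)$. Take $N_0=L(\sqrt2,\mu_{p^n})$, with $n$ so large that the Galois action on $Y$ factors through $\Gal(N/K)$ and $z$ acts by $-1$. Complex conjugation acts trivially on $Y$. Using Chebotarev's theorem, add neutral primes to $\Sigma$ until $\Sha^1(G_\Sigma,\F_p(\varepsilon))=0$.

Let $a\in H^1(G_\Sigma,Y)$ correspond under \eqref{rep} to the projection $X(L)\to Y$. For a finite set $W\subset\mathcal W:=\mathcal W(N_0)\setminus\Sigma$, let $\mathcal H_W$ be the group of classes in $H^1(G_{\Sigma\cup W},\F_p(\varepsilon))$ that are locally trivial on $\Sigma$.

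\begin{lemma}\label{cup}
For all sufficiently large $W$, the map
\[
\mathcal H_W\to H^2(G_{\Sigma\cup W},Y(\varepsilon)),\qquad\eta\mapsto\eta\cup a,
\]
is surjective. The dimension of its kernel is unbounded as $W$ grows.
\end{lemma}

\begin{proof}
Put $Y^*=\Hom(Y(\varepsilon),\mu_p)$, and let $\langle\ ,\ \rangle:Y\times Y^*\to\mu_p(\varepsilon)$ be the natural pairing. All the local groups $H^2(K_v,Y(\varepsilon))$ for $v\in\Sigma\cup W$ vanish. At primes of $\mathcal W$, all local cohomology of $Y^*$ vanishes. So the target is dual to $\Sha^1(G_\Sigma,Y^*)$, whatever $W$ is. Since $\dim\mathcal H_W$ is unbounded by Lemma \ref{GW}, the assertion on kernels follows.

For surjectivity, let $b\in\Sha^1(G_\Sigma,Y^*)$ be orthogonal to $\eta\cup a$ for all $W$ and all $\eta\in\mathcal H_W$. We must show that $b=0$.

\smallskip\noindent\underline{Step 1: A formula for the pairing.}
Fix a lift $z_0\in G_\Sigma$ of $z$. It acts by $-1$ on $Y$ and $Y^*$, so we can choose cocycles with $a(z_0)=b(z_0)=0$. The class $a\cup b$ lies in $\Sha^2(G_\Sigma,\mu_p(\varepsilon))$, which is zero by the choice of $\Sigma$. Thus there is a cochain $\phi$ on $G_\Sigma$ with
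\begin{equation}\label{heis}
\phi(gh)=\phi(g)+g\phi(h)-\langle a(g),gb(h)\rangle .
\end{equation}
At each $v\in\Sigma\cup\mathcal W$, write $b=d\beta_v$ locally. Then $\phi_v=\phi+a\cup\beta_v$ is a local cocycle. We have $\eta\cup a\cup b=-d(\eta\cup\phi)$, and $\eta$ is locally trivial on $\Sigma$. Tate's cochain description of the duality pairing \cite[I, \S4]{Mi} therefore gives
\[
(\eta\cup a,b)=\pm\sum_{w\in W}\operatorname{inv}_w(\eta\cup\phi_w).
\]

\smallskip\noindent\underline{Step 2: Normalizing $\phi$.}
These sums vanish for all $\eta\in\mathcal H_W$. By Poitou--Tate duality, there is a class in $H^1(G_{\Sigma\cup W},\mu_p(\varepsilon))$ that restricts to $\phi_w$ at every $w\in W$. Each $\phi_w$ is unramified, so this class lies in the finite group $H^1(G_\Sigma,\mu_p(\varepsilon))$. Hence one class works for all $W$. Subtracting it from $\phi$, we may assume that $\phi_w=0$ for every $w\in\mathcal W$.

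Let $g$ be the Frobenius at $w$. Then $\beta_w=-b(g)/2$, so
\begin{equation}\label{frob}
\phi(g)+\tfrac12\langle a(g),b(g)\rangle=0.
\end{equation}
Let $G_N\subset G_\Sigma$ be the subgroup fixing $N$. By \eqref{heis}, the left side of \eqref{frob} is $\phi(g^2)/2$. The element $g^2$ lies in the common kernel of $a$ and $b$ in $G_N$, and on that subgroup $\phi$ is an equivariant homomorphism. So \eqref{frob} is invariant under conjugation of $g$. By Chebotarev's theorem, it holds for every lift $g$ of $z$.

\smallskip\noindent\underline{Step 3: Completing the proof.}
Taking $g=z_0$ and $g=hz_0$ in \eqref{frob} gives $\phi(h)=-\frac12\langle a(h),b(h)\rangle$ for $h\in G_N$. Substituting in \eqref{heis}, we find
\[
\langle a(h),b(h')\rangle=\langle a(h'),b(h)\rangle\qquad(h,h'\in G_N).
\]
Conjugating $h'$ by complex conjugation fixes $a(h')$ and negates $b(h')$. So both sides are zero.

The central element $z$ acts by $-1$ on $Y^*$ and on every quotient of $Y$. Restriction to $G_N$ is therefore injective on $H^1$ for these modules. Applied to $Y/a(G_N)$, together with \eqref{rep}, this shows that $a(G_N)=Y$. Hence $b(G_N)=0$, and so $b=0$.
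\end{proof}

\subsection{Prescribing the presentation matrix}

Keep $L$, $n$ and $\Sigma$ as above, and put $H=\Gal(L/K)$.

\begin{proposition}\label{first}
Let $V=\F_p(\varepsilon)^r$ and $H'=V\rtimes H$. Let $A'$ be a square matrix over $\Omega[H']/I_V^2$ whose reduction modulo $I_V$ presents $Y(L)$. Then there is a good $L'\supset L$ with group $H'$ such that $A'$ presents $Y(L')/I_V^2$. We may require that the primes in $\Sigma$ split completely in $L'/L$, and that the primes ramified in $L'/L$ split completely in $L(\mu_{p^n})/K$.
\end{proposition}

\begin{proof}
Let $M$ be the cokernel of $A'$. The reduction of $A'$ is injective, since $Y$ is finite. So there is an exact sequence
\[
0\to V\otimes Y\to M\to Y\to0.
\]
A cocycle $\eta=(\eta_1,\dots,\eta_r)$ with values in $V$ defines a homomorphism $g\mapsto\eta(g)\bar g$ to $H'$, and hence a Galois action on $M$. Let $\delta_\eta$ be the connecting map for this action. Evaluating on a cochain lifting $a$ gives
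\[
\delta_\eta(a)=\delta_0(a)+\eta\cup a .
\]
By Lemma \ref{cup}, we can choose linearly independent $\eta_i\in\mathcal H_W$ with $\delta_\eta(a)=0$. No non-zero combination of them is unramified on $W$, because $\Sha^1(G_\Sigma,\F_p(\varepsilon))=0$. So the homomorphism is onto $H'$. It cuts out a good field $L'$ with the stated local properties.

The class $a$ lifts to $H^1(G_{\Sigma\cup W},M)$. By \eqref{rep}, this gives a map $Y(L')/I_V^2\to M$ lifting the projection to $Y$. It is surjective by Nakayama's lemma. Its source has dimension at most $(r+1)\dim Y=\dim M$, so it is an isomorphism.
\end{proof}

The matrix \eqref{A1} involves $N_y=(y-1)^{p-1}$, so we also need to control terms of higher order.

\begin{proposition}\label{all}
Let $F=K$, let $V$ be an elementary abelian $p$-group, and let $n\ge1$. Let $A^*$ be any square matrix over $\Omega[V]$ whose augmentation $A_0$ presents $Y(K)$. Then there is a good $L$ with group $V$ such that $A^*$ presents $Y(L)$. We may require that each ramified prime $w$ has a decomposition group of order $p$ and satisfies $Nw\equiv1\pmod{p^n}$.
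\end{proposition}

\begin{proof}
\underline{Step 1: Square-free coefficients.}
Apply Proposition \ref{first} with $r=1$ and Lemma \ref{lift}, $m$ times in succession. We obtain a good field $L_m$ with group $\langle h_1,\dots,h_m\rangle\cong(\Z/p)^m$, together with a matrix $A_m$ presenting $Y(L_m)$. Put $U_i=h_i-1$. At the $i$-th stage we can arrange
\[
A_i\equiv A_{i-1}+U_iB_i\pmod{U_i^2}
\]
for any matrix $B_i$ in the earlier variables. So the coefficient in $A_m$ of each non-constant square-free monomial $U_I=\prod_{i\in I}U_i$ can be chosen freely. The splitting conditions in Proposition \ref{first} give the required local properties for $L_m$ and for its subfields.

\smallskip\noindent\underline{Step 2: The choice of coefficients.}
The cokernel of any lift of $A_0$ to $\Omega[V]$ has dimension $D=|V|\dim Y(K)$, and so is killed by $T^D$. It therefore suffices to realize $A^*$ modulo $T^D$.

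Let $v_1,\dots,v_r$ be a basis of $V$. Modulo $T^D$, write
\[
A^*=A_0+\sum_\mu t_\mu E_\mu\prod_j(v_j-1)^{\alpha_j(\mu)},\qquad t_\mu\in\F_p .
\]
Here $\mu$ runs over the pairs consisting of a non-zero $\alpha(\mu)\in\{0,\dots,p-1\}^r$ and a matrix $E_\mu=T^lE_{ab}$ with $l<D$.

We take a set of indices $\{1,\dots,m\}$, each index $i$ having a colour $j(i)\in\{1,\dots,r\}$. It is the disjoint union of the following subsets.
\begin{itemize}
\item A set $I_0$ with one index of each colour.
\item For each $\mu$, sets $I_{\mu,1},\dots,I_{\mu,p-1}$, each with $\alpha_j(\mu)$ indices of colour $j$.
\end{itemize}
In Step 1, let $U_{I_{\mu,l}}$ have coefficient $E_\mu$, and let all other non-constant square-free monomials have coefficient zero.

\smallskip\noindent\underline{Step 3: Passing to a quotient.}
For $c\in\{0,1\}^m$, consider the homomorphism $h_i\mapsto v_{j(i)}^{c_i}$. It sends $U_i$ to $c_i(v_{j(i)}-1)$. The $\mu$-th coordinate of the image of $A_m$ is a polynomial $F_\mu(c)$, homogeneous of degree $\sum_j\alpha_j(\mu)$. Its square-free part is $\sum_l\prod_{i\in I_{\mu,l}}c_i$. The polynomial
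\[
\Pi(c)=\prod_{i\in I_0}c_i\cdot\prod_\mu\big(1-(F_\mu(c)-t_\mu)^{p-1}\big)
\]
has degree at most $m$. Only square-free parts contribute to its coefficient of $c_1\cdots c_m$, which is therefore $\prod_\mu(-(p-1)!)=1$. Up to sign, this coefficient equals
\[
\sum_{c\in\{0,1\}^m}(-1)^{c_1+\dots+c_m}\Pi(c).
\]
So $\Pi(c)\ne0$ for some $c\in\{0,1\}^m$. For this $c$ the homomorphism is onto $V$, and it sends $A_m$ to $A^*$ modulo $T^D$. The corresponding subfield of $L_m$ is the required field.
\end{proof}

\subsection{Proof of Theorem \ref{negative}}

Let $P$ and $G$ be as in the theorem. Let $P_0$ be the Frattini subgroup of $P$, let $V=P/P_0$, and take $p^n\ge|P|$.

\smallskip\noindent\underline{Step 1: The Frattini quotient.}
If $P$ is non-abelian, take $\varepsilon=1$. The augmentation of \eqref{A1} is $\diag(-t,t)$, which presents $Y(K)$ by Proposition \ref{base}. Proposition \ref{all} gives a good $L_0$ with group $V$ such that \eqref{A1} presents $Y(L_0)$.

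If $P$ is abelian, take $\varepsilon=\psi_+\psi_-$. By Proposition \ref{base}, the reduction of \eqref{A2} modulo $I_V$ presents $Y(F)$. Proposition \ref{first} gives a good $L_0$ with group $V\rtimes\{\pm1\}$ such that \eqref{A2} presents $Y(L_0)/I_V^2$.

In both cases, the resulting homomorphism $\varrho_0$ onto $G/P_0$ lifts to $G$ locally at every place.
\begin{itemize}
\item Above $S_0$, the local image has order at most $2$, and we take a lift of the same order.
\item At the other unramified primes, we take an unramified lift.
\item At the remaining primes $w$ we have $Nw\equiv1\pmod{p^n}$, so the maximal abelian quotient of exponent $p^n$ of the local Galois group is free over $\Z/p^n$. The local image is cyclic or $P$ is abelian, so a lift exists.
\end{itemize}

\smallskip\noindent\underline{Step 2: The embedding problem.}
Choose a chain $P_0\supset P_1\supset\dots\supset1$ of normal subgroups of $G$ with factors isomorphic to $\F_p(\varepsilon)$. Suppose that $\varrho_0$ has been lifted to a surjection $\varrho_i$ onto $G/P_i$ that cuts out a good field and lifts to $G$ everywhere locally.

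The obstruction to lifting $\varrho_i$ to $G/P_{i+1}$ is a locally trivial class in $H^2(K,\F_p(\varepsilon))$. It vanishes, by restriction to $F(\mu_p)$ and the Hasse principle for the Brauer group. Let $\varrho'$ be a lift, cutting out a field $L'$. Let $S$ consist of the places above $S_0$ and those ramified in $L'$.

Apply Lemma \ref{GW} with $N_0=L'(\sqrt2,\mu_{p^n})$. It lets us twist $\varrho'$ by a cocycle so that, at each $v\in S$, it becomes conjugate to the reduction of a chosen local lift of $\varrho_i$ to $G$. As in Step 1, we choose these local lifts of order at most $2$ above $S_0$, and unramified at the other primes where $\varrho_i$ is unramified.

The twist $\varrho_{i+1}$ acquires new ramification only at primes $w\in\mathcal W(N_0)$. At such a prime its local image has order $p$ and $Nw\equiv1\pmod{p^n}$, so it again lifts to $G$. It is surjective because $P_0$ is the Frattini subgroup. By induction we obtain a good $L\supset L_0$ with group $G$.

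\smallskip\noindent\underline{Step 3: Completing the proof.}
Let $\Sigma$ consist of the places above $S_0$ and the primes ramified in $L$. The field $L_\chi(\mu_p)$ is a Galois $p$-extension of the abelian field $FK_\chi(\mu_p)$, so the main conjecture holds by (MC3). By Proposition \ref{matrix}, $X(L)$ has a free resolution of length one, with characteristic element $\Phi$.

By Lemma \ref{lift}, $X(L)$ is also presented by a matrix $A\in M_2(\Lambda[G])$ lifting \eqref{A1} or \eqref{A2}. Hence $\Phi=\Nrd(u)\Nrd(A)$ for some $u\in\Lambda[G]^\times$. Propositions \ref{obs1} and \ref{obs2} now show that $\Phi\notin\Nrd(\Lambda_O[G])$ for every $O$. \qed

\begin{proof}[Proof of Corollary \ref{class}]
Part (a) combines Theorem \ref{positive}(b) with Theorem \ref{negative}. For (b), if $G$ is abelian, then (MC2) and Proposition \ref{matrix} give $\Phi=\det A\in\Lambda[G]$. The non-abelian case is Theorem \ref{negative}.
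\end{proof}

\end{document}
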